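# A Globally Exponentially Convergent Navigation Observer Using IMU and Generic Position Information, with a Sharp Speed Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of the position, velocity, acceleration, attitude and gyro bias of a vehicle from an Inertial Measurement Unit (IMU), including a magnetometer, and a possibly partial position output $y=C_p(t)p$. Berkane, Tayebi and de Marco stated a semi-global result for this problem under persistent excitation of $C_p$. Let $c_b$ bound the gyro bias, and let $V$ bound the speed across the unit magnetic direction $m$. We prove that an observer which converges for every persistently exciting $C_p$ exists if and only if $2c_bV<g\|m\times e_3\|$. Below this threshold we construct one whose convergence is global and exponential. Above it, two periodic flights seen by one fixed camera can produce identical measurements while satisfying all the earlier hypotheses. The design needs no threshold if the vehicle turns persistently, and no speed bound at all if full position fixes recur.

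## 1 Introduction

### 1.1 Motivation

Low-cost inertial sensors need external aiding, and the aiding sensor often sees only part of the position. A single camera, for example, never sees depth. Persistent excitation compensates for this when the attitude is known. With an unknown attitude and a biased gyro the problem is nonlinear, and it is natural to ask whether the state can still be recovered from an arbitrary initial estimate.

### 1.2 Prior Works

With full position measurements, Grip et al. (2015) obtained global exponential stability by a high-gain design, assuming that the specific force stays uniformly non-collinear with the magnetic field. Berkane and Tayebi (2021) gave a semi-global observer for a constant $C_p$ of rank three.

The closest work is Berkane, Tayebi and de Marco (2020), abbreviated BTM. Its Theorem 1 asserts semi-global exponential stability, for large gains, whenever $C_p$ satisfies an excitation condition of the type studied by Hamel and Samson (2017).

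The almost global observer of van Goor et al. (2023) and the global observer of Benahmed et al. (2024) assume an unbiased IMU. Global results with biases are available when body-frame landmark positions or the full pose are measured (Wang and Tayebi, 2020; Shanbhag and Chang, 2024). The tutorial of Berkane (2026) lists bias estimation within its almost global framework as open. We know of no global result with gyro bias for a general rank-deficient $C_p(t)$.

### 1.3 Contributions and Paper Organization

The contributions are the following.

1. We obtain global exponential convergence for every persistently exciting $C_p$ when $2c_bV<g\|m\times e_3\|$. No non-collinearity condition, jerk bound or knowledge of the excitation constants is needed.
2. We show that this threshold is exact, and that it cannot be raised even for one fixed camera. In particular, Theorem 1 of BTM does not hold in its stated generality, and no other observer can repair it.
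3. When $C_p$ has uniformly full rank, we obtain global convergence under weaker hypotheses than those of BTM. Uniform non-collinearity is replaced by an average condition, and sensor outages are also allowed.

Several ingredients are borrowed. The auxiliary frame is a variant of the filter of Mahony et al. (2008). Filtering the accelerometer in a gyro-stabilized frame is used by Laidig and Seel (2023), and our winding argument is a form of the capture effect in FM receivers. Bias regressions from one vector appear in Yi et al. (2023), and modulating functions go back to Shinbrot (1957). Linearizing about an auxiliary estimate is the idea of the exogenous Kalman filter (Johansen and Fossen, 2017).

Sections 2 and 3 set up the problem. Section 4 presents the observer, the convergence theorem and its converse. The proofs are in the appendices.

## 2 Preliminaries

We write $[x]_\times y=x\times y$ and $\Pi(x)=I-xx^\top/\|x\|^2$. The matrix $H_x=I-2\Pi(x)\in\mathbb{SO}(3)$ is the half-turn about $x\ne0$. The map $\mathbf{sat}_r$ is the projection onto the closed ball of radius $r$, and is 1-Lipschitz. Complex conjugation is denoted by $^*$, and $\mathbb C^j$ is identified with $\mathbb R^{2j}$.

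A positive semidefinite matrix or scalar signal $F$ is *persistently exciting* (PE) if there are $\delta,\mu>0$ such that
$$\frac1\delta\int_t^{t+\delta}F(\tau)\,d\tau\ge\mu I\qquad\forall t\ge0 .$$
We may take $\delta\ge1$, and use the same constants for finitely many signals. A pair $(A,C)$ is *uniformly observable* if its observability Gramian over windows of some fixed length is uniformly positive definite.

We use the following classical fact (Bucy, 1972). Let $(A,C)$ be bounded, piecewise continuous and uniformly observable, and let $W_1,W_2,P(0)$ be constant positive definite matrices. Then the solution of
$$\dot P=AP+PA^\top-PC^\top W_1CP+W_2 \tag{1}$$
satisfies $\beta_1I\le P(t)\le\beta_2I$ for all $t\geq 0$. The constants $\beta_1,\beta_2>0$ depend only on $W_1,W_2,P(0)$, the bounds on $A,C$, and the observability constants.

## 3 Problem Formulation

The vehicle and its sensors are described by
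$$\dot p=v,\qquad \dot v=ge_3+a_I,\qquad \dot R=R[\omega]_\times,$$
$$\omega^y=\omega+b,\qquad a_B=R^\top a_I,\qquad n=R^\top m,\qquad y=C_p(t)p .$$
Here $p$ and $v$ are the inertial position and velocity, $R\in\mathbb{SO}(3)$ is the attitude, $a_I$ is the specific force, and $b$ is a constant bias. The unit vector $m$ is the known direction of the magnetic field. The signals $\omega^y,a_B,n,C_p,y$ are available without noise.

**Assumption 1.** The signals $\omega,a_I,C_p$ are bounded and piecewise continuous, and $\|b\|\le c_b$ for a known $c_b>0$.

Set $g_0:=g\|m\times e_3\|$. Choose a right-handed orthonormal basis $(m_1,m_2,m)$ with $g\,\Pi(m)e_3=-g_0m_1$, and define
$$x_\perp:=m_1^\top x+i\,m_2^\top x\in\mathbb C,\qquad \iota(\zeta):=m_1\operatorname{Re}\zeta+m_2\operatorname{Im}\zeta .$$
A rotation by $\theta$ about $m$ multiplies $x_\perp$ by $e^{i\theta}$. We put
$$w:=(a_I)_\perp=g_0+\dot v_\perp .$$

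In this notation, the hypotheses of BTM are Assumption 1 together with
$$\inf_t|w(t)|>0,\qquad \sup_t\|\dot a_I(t)\|<\infty,\qquad C_p^\top C_p\ \text{is PE}. \tag{2}$$
We say that the *speed is bounded by* $V>0$ if, for some constant and possibly unknown $v_0$,
$$\|m\times(v(t)-v_0)\|\le V\qquad\forall t\ge0. \tag{3}$$

A *gate* is a $C^2$ function $\varphi:[0,\infty)\to[0,1]$ with the following properties. It is known together with its first two derivatives, which are bounded. It satisfies $\varphi(0)=\dot\varphi(0)=0$, and $C_p^\top C_p\ge\mu I$ on its support.

**Assumption 2.** One of the following conditions holds.

- **(C1) Moderate speed.** $C_p^\top C_p$ is PE, and (3) holds with $2c_bV<g_0$.
- **(C2) Persistent turning.** $C_p^\top C_p$ and $\Pi(n)$ are PE, $g_0>0$, and (3) holds for some $V$.
- **(C3) Recurrent fixes.** $a_I$ is Lipschitz, and there is a gate such that $\varphi|w|^2$ is PE.

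The objective is to estimate $(p,v,a_I,R,b)$ with an exponentially decaying error, from any initial state and any initial estimate.

## 4 Main Results

### 4.1 Observer Design

The observer is a cascade of four blocks. It uses a parameter $\varepsilon_0\in[0,1]$, which must be positive under (C3), and the function
$$\varepsilon(t):=\max\{\varepsilon_0,\,1/(1+t)\}.$$
Throughout, $K$ denotes constants that depend only on the constants in Assumptions 1–2 and on the tuning parameters other than $\varepsilon_0$. They never depend on the trajectory or on the initial estimate.

**Magnetic frame.** Take $k>0$ and any $S(0)\in\mathbb{SO}(3)$ with $S(0)n(0)=m$. Define
$$\dot S=S[\omega^y+k\,n\times\ell]_\times,\qquad n_S:=S^\top m,\qquad \ell:=\frac{n+n_S}{1+n^\top n_S},\qquad Q:=SH_\ell H_n. \tag{4}$$

**Lemma 1.** *The solution of (4) exists for all $t\geq0$. The signal $\ell$ is $K$-Lipschitz, $n^\top\ell=1$, and $\|\ell\|\le\bar\ell:=\sqrt{1+c_b^2/k^2}$. Moreover,*
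$$R=\exp(\theta[m]_\times)\,Q,\qquad \dot\theta=-\ell^\top b .$$

*Proof.* See Appendix B.

The unknown part of the attitude is thus a single angle $\theta$, which we call the heading. It satisfies $|\dot\theta|\le c:=c_b\bar\ell$. The signal
$$s:=(Qa_B)_\perp=e^{-i\theta}w$$
is known.

**Heading rate.** This block produces signals $\nu$ and $\kappa$ such that $\nu$ approximates $\kappa\dot\theta$ on average.

Under (C1) or (C2), take an integer $N\ge2$ and $\Delta>0$. Set $\lambda_N=cN/\pi$, $x_{-1}=s^*$, and
$$\dot x_j=\lambda_N(x_{j-1}-x_j),\qquad x_j(0)=0,\qquad 0\le j<N,$$
$$\chi:=\sum_{j=1}^{N-1}\sin\Big(\frac{\pi j}{N}\Big)x_j,\qquad \nu:=\frac{\operatorname{Im}(\dot\chi\chi^*)}{\max\{|\chi|^2,\Delta^2\}},\qquad \kappa:=1. \tag{5}$$
The derivative $\dot\chi$ is a linear combination of the filter states. Under (C1) we require
$$g_0\Big(\frac N2-\pi\Big)-cV\Big(N+\frac\pi2\Big)\ge2\Delta. \tag{6}$$
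Such $k,N,\Delta$ exist exactly when $2c_bV<g_0$.

Under (C3), the products $\varphi p$, $\dot\varphi p$ and $\ddot\varphi p$ are known. With $\partial=d/dt$ and zero initial filter states, define
$$\hat w:=\frac{\partial^2(\varphi p_\perp)-2\partial(\dot\varphi p_\perp)+\ddot\varphi p_\perp+\varphi g_0}{(1+\varepsilon_0^2\partial)^2},$$
which involves only proper filters. Then replace (5) by
$$\varepsilon_0\dot\chi=\hat ws^*-\chi,\quad \chi(0)=0,\qquad \nu:=\operatorname{Im}(\dot\chi\chi^*),\qquad\kappa:=\varphi^2|s|^4. \tag{7}$$

**Lemma 2.** *In all cases $|\nu|,\kappa\le K$, and $\kappa$ is PE. Under (C1) and (6), one has $\big|\int_\tau^t(\nu-\kappa\dot\theta)\big|\le K$ for all $0\le\tau\le t$. Under (C3), one has $|\nu-\kappa\dot\theta|\le K\varepsilon_0$.*

*Proof.* See Appendix C.

**Coarse bias estimate.** Let
$$\dot\Psi=-\Psi+[n]_\times,\quad\Psi(0)=0,\qquad \dot\xi=-\xi+n+n\times\omega^y,\quad \xi(0)=n(0).$$
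Since $\dot n=n\times(\omega^y-b)$, the known signal $y_m:=\xi-n$ equals $\Psi b$.

For a signal $x$, let $\langle x\rangle$ solve $\frac{d}{dt}\langle x\rangle=\varepsilon(x-\langle x\rangle)$ from zero. Define
$$L:=\langle\kappa\ell\rangle,\qquad \Lambda:=\varepsilon^{-1}\langle\Psi^\top\Psi\rangle+LL^\top+\varepsilon I,$$
$$\bar b:=\mathbf{sat}_{c_b}\Big(\Lambda^{-1}\big(\varepsilon^{-1}\langle\Psi^\top y_m\rangle-L\langle\nu\rangle\big)\Big). \tag{8}$$

**Lemma 3.** *Under Assumptions 1–2, with (6) in case (C1), there is a constant $K_0$, independent of $\varepsilon_0$ and of the trajectory, such that $\|\bar b(t)-b\|\le K_0\,\varepsilon(t)$ for all $t\ge0$.*

*Proof.* See Appendix D.

**Riccati block.** The last block turns this coarse estimate into an exponentially convergent one. Let
$$z:=e^{i\theta},\qquad Z:=zb,\qquad X:=(p,v,z,Z)\in\mathbb R^6\times\mathbb C^4\cong\mathbb R^{14}.$$
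For $\beta\in\mathbb R^3$, define real-linear maps on $\mathbb R^{14}$ by
$$A_\beta X:=\big(v,\ \iota(sz),\ -i\ell^\top Z,\ -i(\ell^\top Z)\beta-i(\ell^\top\beta)(Z-z\beta)\big),$$
$$CX:=(C_pp,\ \Psi Z-zy_m).$$
Take $\rho_0>0$, put $\rho:=\rho_0\sqrt\varepsilon$, and define
$$f(t,X):=\big(0,0,0,-i\,\mathbf{sat}_1(z)^*(\ell^\top U)U\big),\qquad U:=\mathbf{sat}_\rho(Z-z\bar b).$$
With $B:=(0,\ ge_3+(n^\top a_B)m,\ 0,\ 0)$ and $Y:=(y,0)$, the observer is
$$\dot{\hat X}=A_{\bar b}\hat X+B+f(t,\hat X)+PC^\top W_1(Y-C\hat X), \tag{9}$$
where $P$ solves (1) for the pair $(A_{\bar b},C)$.

Write $\hat X=(\hat p,\hat v,\hat z,\hat Z)$ and $\hat\theta=\arg\hat z$, with $\arg0:=0$. The remaining estimates are
$$\hat R:=\exp(\hat\theta[m]_\times)Q,\qquad \hat b:=\operatorname{Re}(e^{-i\hat\theta}\hat Z),\qquad\hat a_I:=\hat Ra_B .$$
The estimate $\hat R$ always lies in $\mathbb{SO}(3)$. There is no topological obstruction to global convergence, because $\hat z$ evolves in the whole plane. The auxiliary filters have prescribed initial values, which use only the first magnetometer reading.

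### 4.2 Error Dynamics and Stability Analysis

The true state satisfies $CX=Y$. Put $\tilde b=b-\bar b$. The equation $\dot Z=-iz(\ell^\top b)b$ and the identity
$$(\ell^\top b)b=(\ell^\top b)\bar b+(\ell^\top\bar b)\tilde b+(\ell^\top\tilde b)\tilde b$$
give
$$\dot X=A_{\bar b}X+B+\big(0,0,0,-iz(\ell^\top\tilde b)\tilde b\big).$$
The last term equals $f(t,X)$ whenever $\|\tilde b\|\le\rho$. Hence $\tilde X:=X-\hat X$ obeys
$$\dot{\tilde X}=(A_{\bar b}-PC^\top W_1C)\tilde X+f(t,X)-f(t,\hat X)+r(t), \tag{10}$$
where $\|r\|\le K$, and $r(t)=0$ whenever $\|\tilde b(t)\|\le\rho(t)$.

Since $|e^{i\hat\theta}-z|\le2|\hat z-z|$, the physical errors satisfy
$$\|p-\hat p\|+\|v-\hat v\|+\|a_I-\hat a_I\|+\|R-\hat R\|+\|b-\hat b\|\le K\|\tilde X\| .$$

**Theorem 1.** *Let Assumptions 1–2 hold. Choose $k,\rho_0>0$ and positive definite $W_1,W_2,P(0)$, as well as $N,\Delta$ in cases (C1) and (C2). The only restriction is (6), in case (C1). Then there are $\varepsilon^*,K,\lambda>0$ and $T\ge0$ such that, for every $\varepsilon_0\in(0,\varepsilon^*]$, every admissible trajectory and every $\hat X(0)\in\mathbb R^{14}$,*
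$$\|\tilde X(t)\|\le Ke^{-\lambda t}\big(1+\|\tilde X(0)\|\big)\qquad\forall t\ge0, \tag{11}$$
$$\|\tilde X(t)\|\le Ke^{-\lambda(t-t_0)}\|\tilde X(t_0)\|\qquad\forall t\ge t_0\ge T. \tag{12}$$
*If $\rho_0\ge K_0$, then $T=0$, so that $\tilde X=0$ is uniformly globally exponentially stable. Under (C1) or (C2), all of this also holds for $\varepsilon_0=0$.*

*Proof.* See Appendix A.

No gain depends on the initial error. Under (C1) with $\varepsilon_0=0$, the observer is built from $g,m,c_b,V$ alone. It then converges exponentially however weak or slow the persistent excitation of $C_p$ may be.

### 4.3 Observability Analysis

The proof of Theorem 1 rests on the following lemma.

**Lemma 4.** *Under Assumptions 1–2, the pair $(A_b,C)$ is uniformly observable, with constants that do not depend on the trajectory.*

*Proof.* See Appendix E.

The next result shows that (C1) cannot be relaxed, whatever estimator is used.

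**Theorem 2.** *Let $c_b,V>0$ satisfy $2c_bV\ge g_0$. There are two periodic trajectories satisfying Assumption 1 and (3), with $C_p^\top C_p$ PE, that produce identical signals $\omega^y,a_B,n,C_p,y$. Neither their positions nor their attitudes approach each other.*

*If $2c_bV>g_0$, both trajectories can also be chosen to satisfy (2), with the position output given by the bearing from one fixed camera.*

*Proof.* See Appendix F.

Theorem 1 with $\varepsilon_0=0$ and Theorem 2 give the exact threshold.

**Corollary 1.** *Fix $m$ and $c_b,V>0$. Consider all trajectories and outputs that satisfy Assumption 1 and (3), with $C_p^\top C_p$ PE. An estimator whose error tends to zero on all of them exists if and only if*
$$2c_bV<g\,\|m\times e_3\| .$$
*In that case, one finite-dimensional observer converges globally and exponentially on all of them.*

For $g_0>0$, the two camera trajectories of Theorem 2 have the same initial attitude and different biases. Theorem 1 of BTM would make one estimate converge to both, so it cannot hold as stated.

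The gap in its proof is the claim that the Riccati bounds are independent of the high gain $\gamma$. After time is rescaled, the relevant output matrix is $C_p(\cdot/\gamma)$. Its excitation window has length $\gamma\delta$, so the classical bounds need not be uniform in $\gamma$. This objection does not arise when $C_p^\top C_p\ge\mu I$ at all times.

#### 4.3.1 Full Position Measurements

If $C_p^\top C_p\ge\mu I$, take as gate a smooth ramp from 0 to 1. Condition (C3) then asks only that $a_I$ be Lipschitz and $|w|^2$ be PE. This follows from (2), and it permits intervals of free fall.

Persistent excitation of $|w|^2$ is also necessary for uniform observability of the linearized system. Indeed, a heading perturbation is invisible to the magnetometer, and it produces a position perturbation $d$ only through $\ddot d=\iota(iw)$.

#### 4.3.2 Range Measurements

Differences of squared ranges give an output matrix whose rows are differences of anchor positions. With fixed anchors $C_p$ is constant, so PE means rank three and Section 4.3.1 applies. With moving anchors, $C_p$ may be rank deficient at all times. Conditions (C1) and (C2) cover this case.

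#### 4.3.3 Bearing Measurements

A camera at $p_1$ gives $C_p=\Pi(p-p_1)$ and $y=C_pp_1$. The rank is two, and by Theorem 2 the threshold cannot be raised for this sensor.

As an illustration, take the field direction $(0.033,0.1,0.49)$ and the bias bound $c_b=0.06$ rad/s used in the simulations of BTM. Then $g_0\approx2.06$ m/s², and the threshold is $V\approx17.2$ m/s. For $V=2$ m/s, the choice $k=1$, $N=8$, $\Delta=0.3$ satisfies (6).

## 5 Conclusion

For persistently exciting position outputs and a bounded speed, convergent navigation with a biased gyro can be guaranteed exactly when $2c_bV<g\|m\times e_3\|$. The convergence can then be made global and exponential. Persistent turning or recurrent full fixes remove the threshold.

The analysis is noise free and does not include an accelerometer bias. The constants $\varepsilon^*$, $K_0$ and $\lambda$ involve compactness arguments and are not computed. The observer has not been tested in simulation or in flight.

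## Appendix A. Proof of Theorem 1

By Lemma 3, $\|A_{\bar b}-A_b\|\le K\varepsilon(t)$. Let $T_o$ be the observability window of Lemma 4. By Gronwall's inequality, the Gramians of $(A_{\bar b},C)$ and $(A_b,C)$ on $[t,t+T_o]$ differ by at most $K\varepsilon(t)$. Hence there is $\varepsilon_2\in(0,1]$ such that the first Gramian is uniformly positive definite whenever $\varepsilon(t)\le\varepsilon_2$.

Let $\varepsilon_0\le\varepsilon_2$. Then this holds for all $t\ge1/\varepsilon_2$. Since $A_{\bar b}$ is bounded, $(A_{\bar b},C)$ is uniformly observable on $[0,\infty)$ with window $T_o+1/\varepsilon_2$. Thus $\beta_1I\le P\le\beta_2I$, with bounds independent of $\varepsilon_0$ and of the trajectory.

The map $f(t,\cdot)$ is globally Lipschitz, with constant at most
$$\bar\ell\big(2(1+c_b)\rho+\rho^2\big)\le K\sqrt\varepsilon .$$
In particular, solutions of (9) exist for all time.

Set $\mathbf V=\tilde X^\top P^{-1}\tilde X$ and $4\lambda=\lambda_{\min}(W_2)/\beta_2$. By (1) and (10),
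$$\begin{aligned}\dot{\mathbf V}&=-\tilde X^\top(C^\top W_1C+P^{-1}W_2P^{-1})\tilde X+2\tilde X^\top P^{-1}\big(f(t,X)-f(t,\hat X)+r\big)\\&\le-(4\lambda-K_1\sqrt\varepsilon)\mathbf V+K\|r\|\sqrt{\mathbf V}\end{aligned}$$
for some constant $K_1$. Define
$$\varepsilon^*:=\min\{\varepsilon_2,(2\lambda/K_1)^2,(\rho_0/K_0)^2\},\qquad T:=\max\{0,(K_0/\rho_0)^2-1\}.$$
Let $\varepsilon_0\le\varepsilon^*$. For $t\ge T$ we have $K_0\varepsilon\le\rho$, so $r(t)=0$. Also $K_1\sqrt\varepsilon\le2\lambda$ for $t\ge1/\varepsilon^*$, which gives
$$\int_{t_0}^t(4\lambda-K_1\sqrt\varepsilon)\ge2\lambda(t-t_0)-K_1/\varepsilon^*\qquad\forall t\ge t_0\ge0 .$$
This proves (12). Since $r$ is bounded and supported in $[0,T]$, the comparison lemma applied to $\sqrt{\mathbf V}$ gives (11). ∎

## Appendix B. Proof of Lemma 1

Write $\sigma=n^\top n_S=\cos\alpha$ with $\alpha\in[0,\pi)$, and $\omega_S=\omega^y+k\,n\times\ell$. Then
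$$n^\top\ell=1,\qquad \|n\times\ell\|=\tan(\alpha/2),\qquad \|\ell\|^2=1+\tan^2(\alpha/2)=\frac{2}{1+\sigma}.$$
From $\dot n=n\times\omega$ and $\dot n_S=n_S\times\omega_S$ we get
$$\dot\sigma=(n\times n_S)^\top(b+k\,n\times\ell)\ge\sin\alpha\,\big(k\tan(\alpha/2)-c_b\big).$$
As $\alpha(0)=0$, it follows that $\tan(\alpha/2)\le c_b/k$ for all time. This gives global existence and the bound on $\ell$. It also gives the Lipschitz property, because $\dot n$ and $\dot n_S$ are bounded.

The rotation $M=H_\ell H_n$ sends $n$ to $n_S$. Hence $Qn=m=Rn$, so $RQ^\top$ is a rotation about $m$. Let $\theta$ be a continuous choice of its angle.

For a unit vector $e$ one has $H_e\dot H_e=-2[e\times\dot e]_\times$. With $e=\ell/\|\ell\|$, this gives
$$M^\top\dot M=[\omega_M]_\times,\qquad \omega_M=-2H_n(e\times\dot e)-2n\times\dot n .$$
Differentiating $R=\exp(\theta[m]_\times)SM$ gives $\omega=\dot\theta\,n+M^\top\omega_S+\omega_M$. Taking the component along $n$,
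$$\dot\theta=n^\top\omega-n_S^\top\omega_S+\frac{(n\times n_S)^\top(\dot n+\dot n_S)}{1+\sigma}.$$
The numerator equals $(n_S-\sigma n)^\top\omega+(\sigma n_S-n)^\top\omega_S$. Therefore $\dot\theta=\ell^\top(\omega-\omega_S)=-\ell^\top b$. ∎

## Appendix C. Proof of Lemma 2

**Cases (C1) and (C2).** The filters in (5) are stable and $s$ is bounded, so $|\nu|\le K$. It remains to treat (C1).

Let $\sigma_j=\sin(\pi j/N)$ and
$$h_j(\tau)=\lambda_Ne^{-\lambda_N\tau}\frac{(\lambda_N\tau)^j}{j!},\qquad h=\sum_{j=0}^{N-1}\sigma_jh_j .$$
Each $h_j$ is a probability density with mean $(j+1)/\lambda_N$ and variance $(j+1)/\lambda_N^2$. The function $h\geq0$ is the impulse response from $s^*$ to $\chi$. It satisfies
$$h(0)=0,\qquad h'=\lambda_N\sum_{j=0}^{N-1}(\sigma_{j+1}-\sigma_j)h_j .$$

Put $u=(v-v_0)_\perp$, so that $|u|\le V$ and $s^*=e^{i\theta}(g_0+\dot u^*)$. Extend $\theta$ and $u$ to negative times as constants. Then $\chi(t)$ differs by at most $g_0\int_t^\infty h$ from $g_0I_1+I_2$, where
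$$I_1=\int_0^\infty h(\tau)e^{i\theta(t-\tau)}d\tau,\qquad I_2=\int_0^\infty h(\tau)e^{i\theta(t-\tau)}\dot u^*(t-\tau)\,d\tau .$$

*The velocity term.* Taylor's formula gives
$$|\lambda_N(\sigma_{j+1}-\sigma_j)-c\cos(\pi j/N)|\le \frac{c\pi}{2N},$$
so $|h'+ich|\le c\,(1+\frac{\pi}{2N})\sum_jh_j$. Integrating by parts and using $|\dot\theta|\le c$,
$$|I_2|\le V\int_0^\infty\sqrt{h'^2+c^2h^2}\le cV\Big(N+\frac\pi2\Big).$$

*The gravity term.* Let $\tau_0=(\pi/2+\pi/N)/c$ and $F(x)=\cos(\min\{|x|,\pi\})$. Then
$$\cos\big(\theta(t-\tau)-\theta(t-\tau_0)\big)\ge F\big(c(\tau-\tau_0)\big).$$
Under the density $h_j$, the variable $c(\tau-\tau_0)$ has mean $\pi j/N-\pi/2$ and variance at most $\pi^2/N$. Since $F(x)+x^2/2$ is convex, Jensen's inequality gives
$$\int_0^\infty h_j(\tau)F\big(c(\tau-\tau_0)\big)\,d\tau\ge\sigma_j-\frac{\pi^2}{2N}.$$
Now $\sum_j\sigma_j^2=N/2$ and $\sum_j\sigma_j=\cot\frac{\pi}{2N}\le2N/\pi$. Hence
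$$\operatorname{Re}\big(e^{-i\theta(t-\tau_0)}I_1\big)\ge N/2-\pi .$$

*The winding.* Choose $T_0$ with $g_0\int_{T_0}^\infty h\le\Delta$. By (6),
$$\operatorname{Re}\big(e^{-i\theta(t-\tau_0)}\chi(t)\big)\ge\Delta\qquad\forall t\ge T_0 .$$
On this interval, $\nu$ is the derivative of a continuous argument of $\chi$ that stays within $\pi/2$ of $\theta(t-\tau_0)$. This argument stays within $\pi/2+c\tau_0$ of $\theta(t)$. Since $\nu$ and $\dot\theta$ are bounded on $[0,T_0]$, the claim follows.

**Case (C3).** The numerator in the definition of $\hat w$ equals $\varphi w$. No initial terms appear, because $\varphi(0)=\dot\varphi(0)=0$.

Extend $\varphi w$ and $a:=\varphi|w|^2$ by zero to negative times. Both are bounded and Lipschitz on $\mathbb R$. Extend $\theta$ affinely, so that $\dot\theta$ is Lipschitz on $\mathbb R$. Then $|\hat w-\varphi w|\le K\varepsilon_0^2$, and uniformly in $t\ge0$,
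$$\hat ws^*=ae^{i\theta}+O(\varepsilon_0^2),\qquad \chi(t)=\int_0^\infty e^{-\tau}(ae^{i\theta})(t-\varepsilon_0\tau)\,d\tau+O(\varepsilon_0^2).$$
By (7), $\nu=\varepsilon_0^{-1}\operatorname{Im}(\hat ws^*\chi^*)$. Therefore
$$\nu(t)=\frac{a(t)}{\varepsilon_0}\int_0^\infty e^{-\tau}a(t-\varepsilon_0\tau)\sin\big(\theta(t)-\theta(t-\varepsilon_0\tau)\big)d\tau+O(\varepsilon_0).$$
The sine equals $\varepsilon_0\tau\dot\theta(t)+O(\varepsilon_0^2\tau^2)$, so $\nu=a^2\dot\theta+O(\varepsilon_0)$. Finally, $\kappa=a^2$ is bounded, and it is PE by the Cauchy–Schwarz inequality. ∎

## Appendix D. Proof of Lemma 3

**Properties of the average.** For fixed $t$,
$$\langle x\rangle(t)=\int_0^t\varpi(\tau)x(\tau)\,d\tau,\qquad \varpi(\tau)=\varepsilon(\tau)\exp\Big(-\int_\tau^t\varepsilon\Big).$$
The weight $\varpi$ is nondecreasing because $\dot\varepsilon+\varepsilon^2\ge0$. Its total mass lies in $[1-\varepsilon(t),1]$. By the second mean value theorem, a scalar signal satisfies
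$$\langle x\rangle(t)=\varepsilon(t)\int_\tau^tx\qquad\text{for some }\tau\in[0,t]. \tag{13}$$
If $x\ge0$ is PE with constants $(\delta,x_0)$, then $\int_\tau^t(x-x_0)\ge-\delta x_0$. Hence (13) gives
$$\langle x\rangle(t)\ge x_0/2\qquad\text{whenever }\varepsilon(t)\le\varepsilon_1:=1/(2+2\delta). \tag{14}$$

Since $\|\bar b-b\|\le2c_b$, it suffices to consider times with $\varepsilon(t)\le\varepsilon_1$. Such times satisfy $t\ge1$.

**The error.** Put $E=\langle\nu-\kappa\dot\theta\rangle$, so that $\langle\nu\rangle=-L^\top b+E$. The argument of the saturation in (8) equals $b-\Lambda^{-1}(\varepsilon b+LE)$. Thus
$$\|\bar b-b\|\le K\|\Lambda^{-1}\|\,(\varepsilon+|E|). \tag{15}$$
By Lemma 2 and (13), $|E|\le K\varepsilon$ under (C1) and (C3), and $|E|\le K$ under (C2).

**An interpolation fact.** For every $\eta>0$ there is $\eta'>0$ such that, for all unit vectors $x$ and all intervals $J$ of length at least 1,
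$$\int_J\|\Psi x\|^2\le\eta'\quad\Longrightarrow\quad\|n\times x\|\le\eta\ \text{ on }J. \tag{16}$$
Indeed, $\Psi x$ and $\dot\Psi x$ are uniformly bounded and uniformly Lipschitz. By the Arzelà–Ascoli theorem, convergence of such functions to zero in $L^2$ on a unit interval implies convergence in $C^1$. Since $n\times x=\dot\Psi x+\Psi x$, (16) follows.

**Case (C2).** Every window of length $\delta$ contains a time at which $\|n\times x\|\ge\sqrt\mu$. By (16) with $\eta=\sqrt\mu/2$, the signal $\|\Psi x\|^2$ is PE, uniformly in the unit vector $x$. By (14), $\|\Lambda^{-1}\|\le K\varepsilon$, and (15) gives the result.

**Cases (C1) and (C3).** By (15), it suffices to show that $\|\Lambda^{-1}\|\le K$. Let $\kappa_0$ be the PE level of $\kappa$, and let $\bar\kappa$ be an upper bound for $\kappa$. Fix $\eta\in(0,1/3]$ with
$$(1+\bar\ell)\eta\le\tfrac12,\qquad \bar\kappa(\tfrac12+\bar\ell)\eta\le\kappa_0/8 .$$
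Let $J=\{\tau\in[0,t]:\exp(-\int_\tau^t\varepsilon)\ge\eta\}$. This interval contains $[t-1,t]$. On $J$ we have $\varpi\ge\eta\,\varepsilon(t)$, and the mass of $\varpi$ outside $J$ is at most $\eta$.

Let $x$ be a unit vector. If $\int_J\|\Psi x\|^2>\eta'$, then $x^\top\Lambda x\ge\eta\eta'$.

Otherwise $\|n\times x\|\le\eta$ on $J$. Since $\ell^\top x=n^\top x+\ell^\top\Pi(n)x$, we get $|\ell^\top x|\ge1-\eta-\bar\ell\eta\ge\frac12$ on $J$. By continuity, $\ell^\top x$ has constant sign there. Using (14),
$$|L^\top x|\ge\tfrac12\big(\kappa_0/2-\bar\kappa\eta\big)-\bar\kappa\bar\ell\eta\ge\kappa_0/8 .$$
In both cases $x^\top\Lambda x\ge\min\{\eta\eta',\kappa_0^2/64\}$. ∎

## Appendix E. Proof of Lemma 4

Write a solution of $\dot X=A_bX$ in the form
$$X=\big(d,\ \dot d,\ e^{i\theta}\zeta,\ e^{i\theta}(\zeta b+U)\big).$$
This change of variables and its inverse are uniformly bounded. The equations become
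$$\ddot d=\iota(\zeta w),\qquad\dot\zeta=-i\ell^\top U,\qquad\dot U=0,\qquad CX=(C_pd,\ e^{i\theta}\Psi U). \tag{17}$$

Fix a length $T_o\ge\delta$, to be specified below, and suppose that the Gramian has no uniform lower bound on windows of this length. Then there are admissible trajectories, windows shifted to $[0,T_o]$, and solutions of (17) with unit initial norm whose outputs tend to zero in $L^2$.

Pass to a subsequence along which:

- $n,\ell,\Psi,d,\dot d,\zeta,U$ converge uniformly;
- $w$ and $C_p^\top C_p$ converge weakly-$*$ in $L^\infty$;
- $u=(v-v_0)_\perp$ converges uniformly under (C1) and (C2), while $\varphi$ and $w$ converge uniformly under (C3).

Keep the same letters for the limits, and let $G\ge0$ be the limit of $C_p^\top C_p$. The limit is a nonzero solution of the differential equations in (17), with $Gd=0$ almost everywhere and $\Psi U\equiv0$.

The equation $\dot\Psi=-\Psi+[n]_\times$ persists in the limit, so $n\times U=0$. Thus $U=(n^\top U)n$ and $\ell^\top U=n^\top U$. This quantity is constant, because $\dot n^\top n=0$. Hence
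$$\zeta(t)=\zeta_0+\zeta_1t,\qquad|\zeta_1|=\|U\| .$$
To reach a contradiction, it remains to show that $d$ and $\zeta$ vanish.

**Case (C3).** Take $T_o=\delta$. In the limit, $G\ge\mu\varphi I$ and $\int_0^\delta\varphi|w|^2>0$. So there is an interval on which $d=0$ and $w\ne0$. On it $\zeta=0$, and therefore the affine function $\zeta$ vanishes identically. Then $d$ is affine, and it vanishes identically too.

**Cases (C1) and (C2).** Here $w=g_0+\dot u$ with $|u|\le V$ and $g_0>0$. Set
$$\mathcal N=\|d(0)\|+T_o\|\dot d(0)\|+T_o^2|\zeta_0|+T_o^3|\zeta_1| .$$
Integration by parts gives
$$\Big|\int_0^t\zeta\dot u\Big|\le2V(|\zeta_0|+T_o|\zeta_1|)\le2V\mathcal N/T_o^2 .$$
Consequently $\max\|\dot d\|\le(1+g_0+2V)\mathcal N/T_o$. Moreover, $d$ is within $2V\mathcal N/T_o$ of the cubic
$$d(0)+\dot d(0)t+g_0\,\iota(\zeta_0t^2/2+\zeta_1t^3/6).$$
Rescale $[0,T_o]$ to $[0,1]$ and use the equivalence of norms on cubics. The maximum norm of this cubic is then at least $c_g\mathcal N$, where $c_g>0$ depends only on $g_0$.

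For any $t$, choose an interval $J\subset[0,T_o]$ of length $\delta$ that contains $t$. The PE inequality passes to $G$, and $Gd=0$. Hence
$$\mu\delta\|d(t)\|^2\le\int_J\big(d(t)-d(\tau)\big)^\top G(\tau)\big(d(t)-d(\tau)\big)d\tau\le K\delta^3\max\|\dot d\|^2 .$$
Together these bounds give $c_g\mathcal N\le K_2\mathcal N/T_o$, with $K_2$ independent of $T_o$. Choosing $T_o>\max\{\delta,K_2/c_g\}$ at the outset forces $\mathcal N=0$. ∎

## Appendix F. Proof of Theorem 2

If a continuous periodic vector $d(t)\ne0$ is not confined to one line, then $\Pi(d)$ is PE. This gives the excitation in each example below.

**The case $g_0=0$.** Let $\psi=\frac12\sin t$. For $\vartheta\in\{0,1\}$, take $b=0$, $R=\exp(\vartheta[m]_\times)$ and
$$p=2V\,\iota\big(\cos(\psi+\vartheta)e^{i\psi}\big)=V\,\iota\big(e^{i\vartheta}e^{i\sin t}+e^{-i\vartheta}\big).$$
Since $|\psi+\vartheta|<\pi/2$, both curves have bearing $\iota(e^{i\psi})$ from the origin. Their IMU signals agree, and their speeds are at most $V$. Also $|w|=V|\cos^2t+i\sin t|>0$, so (2) holds.

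**A common construction for $g_0>0$.** Put $\Omega=2c_b$. Suppose that two curves $p_\pm$ have constant components along $m$, and that $w_\pm=g_0+(\ddot p_\pm)_\perp$ satisfy
$$w_+=e^{i\Omega t}w_- . \tag{18}$$
Take $R_\pm=\exp(\pm c_bt[m]_\times)$ and $b_\pm=\mp c_bm$. Both trajectories then give $\omega^y=0$, $n=m$ and the same $a_B$.

**The case $2c_bV=g_0$.** Take
$$p_\pm=\pm m-g_0\Omega^{-2}\,\iota(e^{\pm i\Omega t}).$$
Then $w_\pm=g_0(1+e^{\pm i\Omega t})$ satisfy (18), and both speeds equal $g_0/\Omega=V$. The difference
$$d=p_+-p_-=2m-2g_0\Omega^{-2}\sin(\Omega t)\,m_2$$
is not confined to a line. The matrix $C_p=\Pi(d)$ gives equal outputs.

**The case $2c_bV>g_0>0$.** We deform these two circles so that a distant fixed camera cannot distinguish them. The functions $\alpha,\beta,\phi,\psi$ below are real and $2\pi$-periodic in $\tau=\Omega t$. We seek
$$q_\pm=\alpha\pm\phi+i(D+\psi\mp\beta),\qquad\Gamma=1+i\gamma,$$
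with real constants $D$ and $\gamma$, such that
$$q_+''+\Gamma=e^{i\tau}(q_-''+\Gamma). \tag{19}$$
Multiply (19) by $e^{-i\tau/2}$ and separate real and imaginary parts. It is equivalent to
$$\beta''\cos\tfrac\tau2=-(\alpha''+1)\sin\tfrac\tau2,\qquad(\psi''+\gamma)\sin\tfrac\tau2=-\phi''\cos\tfrac\tau2. \tag{20}$$
Moreover, $q_+$ and $q_-$ are collinear with the origin exactly when
$$\phi\,(D+\psi)=-\alpha\beta. \tag{21}$$

*Step 1: choice of $\alpha$ and $\beta$.* There are smooth periodic functions $\alpha_1,\beta_1$ with $\beta_1''=-\alpha_1''\tan(\tau/2)$, such that $(\alpha_1,\beta_1)$ equals $(0,0)$ near $0$ and $(0,1)$ near $\pi$.

To see this, choose $\alpha_1''$ smooth and compactly supported in each of $(0,\pi)$ and $(\pi,2\pi)$. The endpoint requirements prescribe its integrals against $1$, $\tau$, $\tan(\tau/2)$ and $\tau\tan(\tau/2)$. These four functions are linearly independent on each interval, so any values can be attained.

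Set
$$\alpha=1-\cos\tau+\sigma\alpha_1,\qquad\beta=\sin\tau+\sigma\beta_1 .$$
The first equation of (20) holds. For small $\sigma>0$, the function $\alpha''+1$ vanishes only at $\tau=\pi$ modulo $2\pi$. At that point $(\alpha\beta)''=-\sigma$.

*Step 2: choice of $\phi,\psi,\gamma$.* The product $\alpha\beta$ has a zero of order three at $0$. Hence $\cot(\tau/2)(\alpha\beta)^{(j)}$ is smooth for $j=0,1,2$. It follows that
$$F\mapsto\cot(\tau/2)\,(\alpha\beta F)''$$
is a bounded linear map from periodic $C^3$ functions to periodic $C^1$ functions.

Let $\gamma(F)$ be the mean of the image of $F$. Let $\mathcal TF$ be the zero-mean periodic solution of
$$(\mathcal TF)''+\gamma(F)=\cot(\tau/2)\,(\alpha\beta F)'' .$$
Then $\mathcal T$ is a bounded linear operator on periodic $C^3$ functions.

On the unit ball of $C^3$, the map $\psi\mapsto1/(D+\psi)$ has size $O(1/D)$ and Lipschitz constant $O(1/D^2)$. For large $D$, the contraction principle therefore gives a solution of $\psi=\mathcal T\big(1/(D+\psi)\big)$.

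Take $\gamma=\gamma\big(1/(D+\psi)\big)$ and define $\phi$ by (21). The second equation of (20) holds. For fixed $\sigma$, as $D\to\infty$,
$$\|\psi\|_{C^3}+\|\phi\|_{C^3}=O(1/D),\qquad D\phi\to-\alpha\beta\ \text{ in }C^3 .$$

*Step 3: verification.* Define
$$p_\pm(t)=\iota\Big(\frac{g_0}{\Omega^2\Gamma}\,q_\pm(\Omega t)\Big),$$
and place the camera at the origin.

- We have $w_\pm=g_0\Gamma^{-1}(q_\pm''+\Gamma)$, so (19) gives (18).
- For large $D$, both $q_\pm$ have positive imaginary part. By (21), the two bearings coincide.
- The bearing is not constant, since $\operatorname{Re}q_+(0)=0$ while $\operatorname{Re}q_+(\pi)$ is close to 2.
- The periodic curves $p_+$ and $p_-$ are different, since $\beta\not\equiv0$.
- The speeds are at most $(g_0/\Omega)\big(1+O(\sigma)+O(1/D)\big)$. As $g_0/\Omega<V$, this is at most $V$ if we first take $\sigma$ small and then $D$ large.
- The curves are periodic and $C^3$, so $a_I$ and $\dot a_I$ are bounded.

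It remains to check that $w_\pm$ never vanish. By (18), if one of them vanishes then both do. Taking real parts in $q_\pm''+\Gamma=0$ gives $\alpha''+1=0$ and $\phi''=0$. The first equality forces $\tau=\pi$. There $D\phi''(\pi)\to\sigma\ne0$, so the second fails for large $D$. By periodicity $\inf|w_\pm|>0$, and (2) holds. ∎
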